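\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\GL{\mathop{\mathsf{GL}}}
\newcommand\PGL{\mathop{\mathsf{PGL}}}
\newcommand\SL{\mathop{\mathsf{SL}}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{itheorem}{Theorem}
\newtheorem{iproposition}[itheorem]{Proposition}

\begin{document}

\title[Square roots and cubic moduli spaces]
{Square roots and the homological action of the modular group on cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldman and Neumann determined the integral homology of the fibers of
$x^2+y^2+z^2-xyz-2$, with the action of the automorphism group of this
polynomial, using the theory of vanishing cycles for tame polynomials.
We give an elementary proof. Each fiber is obtained from $\C^2$ by
extracting three square roots, and this allows us to deform it to the
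suspension of a graph with at most eight edges. The action can then be
read from the symmetries of the graph.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The $\SL(2,\C)$-characters of the fundamental group $\langle X,Y\rangle$
of a one-holed torus form an affine space $\C^3$, whose coordinates
$x,y,z$ are the traces of $X,Y,XY$. The trace of the boundary curve is
\[
\kappa(x,y,z)=x^2+y^2+z^2-xyz-2 ,
\]
so the relative character varieties are the cubic surfaces
$V_t=\kappa^{-1}(t)$. The mapping class group $\GL(2,\Z)$ acts on them
through $\PGL(2,\Z)$. By Horowitz \cite{horowitz}, the group of all
polynomial automorphisms of $\C^3$ preserving $\kappa$ is
\[
\Gamma=\PGL(2,\Z)\ltimes\Sigma ,
\]
where $\Sigma\cong C_2\times C_2$ changes the signs of an even number of
the coordinates.

Concretely (see \cite{goldman,GN}), $\PGL(2,\Z)$ is generated by the
group $S_3$ of permutations of $x,y,z$ and the involution
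\[
\gamma\colon(x,y,z)\mapsto(x,y,xy-z),
\]
which corresponds to the diagonal matrix with entries $1,-1$. Thus
$\Gamma$ is generated by $\gamma$ and the group $S=S_3\ltimes\Sigma$ of
order $24$. The determinant of $\PGL(2,\Z)$ gives a homomorphism
$\det\colon\Gamma\to C_2=\{\pm1\}$, which is trivial on $\Sigma$ and
equals $-1$ on $\gamma$ and on transpositions. Reduction modulo $2$ gives
a homomorphism
\[
r\colon\Gamma\longrightarrow\PGL(2,\Z/2)\ltimes\Sigma\cong S_4 ,
\]
which kills $\gamma$ and maps $S$ isomorphically onto $S_4$. Let $\rho_4$
be the standard permutation representation of $S_4$ on $\Z^4$. All
homology has integer coefficients.

Our purpose is to give a direct proof of the main theorem of Goldman and
Neumann \cite[Theorem 1]{GN}.

\begin{itheorem}\label{th:main}
The reduced homology of every fiber $V_t$ vanishes outside dimension $2$.
There are isomorphisms
\[
H_2(V_2)\cong\Z,\qquad H_2(V_{-2})\cong\Z^4
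\]
under which $g\in\Gamma$ acts by $\det(g)$ and by $\det(g)\rho_4(r(g))$
respectively. For $t\ne\pm2$ there is an isomorphism of $\Gamma$-modules
\[
H_2(V_t)\cong H_2(V_{-2})\oplus H_2(V_2)\cong\Z^5 .
\]
Hence $\Gamma$ acts through $(r,\det)\colon\Gamma\to S_4\times C_2$. The
mapping class group acts through the subgroup $S_3\times C_2$, where $S_3$
is the stabilizer of one basis vector of $\Z^4$.
\end{itheorem}

The proof in \cite{GN} estimates the gradient of $\kappa$ at infinity in
order to apply Broughton's theory of tame polynomials \cite{broughton}.
This reduces the problem to the vanishing cycles of the five critical
points. A second approach, through the $27$ lines, is sketched there. We
use neither singularity theory nor a compactification. Our tools are path
lifting for the map $w\mapsto w^2$ and the Mayer--Vietoris sequence, and
the proof is contained in Sections \ref{sec:homology} and
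\ref{sec:action}.

Several of the ideas have precedents. That adding a square to a polynomial
suspends its generic fiber is a case of N\'emethi's global
Sebastiani--Thom theorem \cite{nemethi}. Lifting a retraction through the
extraction of roots goes back to Pham \cite{pham}, and Keating
\cite{keating} studies the Milnor fibers of $x^p+y^q+z^r+axyz$ by a
reduction to curves. The length argument in Section \ref{sec:action} is a
form of Higman's observation \cite{higman} that $\Z[C_2\times C_2]$ has
only trivial units. None of these results is assumed.

The last two sections, which are not needed for Theorem \ref{th:main},
give short proofs of two further statements of \cite{GN}. The first is
their Proposition 3, for the polynomial $\kappa$.

\begin{iproposition}\label{prop:form}
For $t\ne\pm2$, the bases $e_1,\dots,e_4$ of $\Z^4$ and $e_0$ of $\Z$ in
Theorem \ref{th:main} can be chosen so that the intersection form of
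$V_t$ is given by
\[
e_0\cdot e_0=-2,\qquad e_0\cdot e_i=1,\qquad e_i\cdot e_j=-2\delta_{ij}
\qquad(1\le i,j\le4).
\]
\end{iproposition}

The second concerns the four-holed sphere, whose relative character
varieties are fibers of $\kappa_{P,Q,R}=\kappa-Px-Qy-Rz$. It is the
assertion about the homological action in \cite[Theorem 2]{GN}. We do not
revisit the other assertions of that theorem.

\begin{iproposition}\label{prop:four}
The level $2$ congruence subgroup $\PGL(2,\Z)_{(2)}$ acts by the
determinant on the reduced homology of every fiber of $\kappa_{P,Q,R}$,
singular or not.
\end{iproposition}

\section{Square roots and homology}\label{sec:homology}

The functions $a=x/2$, $b=y/2$, $c=(2z-xy)/4$ are coordinates on $\C^3$.
Put
\[
u=1-a^2,\qquad v=1-b^2,\qquad k=(2-t)/4 .
\]
Then the equation $\kappa=t$ becomes $c^2=uv-k$. We write $W_k$ for $V_t$,
so that $W_0=V_2$ and $W_1=V_{-2}$. A point of $W_k$ is a point
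$(u,v)\in\C^2$ together with a square root of each of
\begin{equation}\label{eq:three}
1-u,\qquad 1-v,\qquad uv-k .
\end{equation}
Let $p\colon W_k\to\C^2$ be the projection to $(u,v)$; it is a proper map.
We shall deform $\C^2$ and carry the square roots along.

\begin{lemma}\label{le:root}
Let $Z$ be a space and $F\colon Z\times[0,1]\to\C$ a continuous function.
Suppose that each path $F(q,\cdot)$ either is identically zero or has no
zero in $[0,1)$. Then every continuous square root of $F(\cdot,0)$ extends
uniquely to a continuous square root $f$ of $F$.
\end{lemma}

\begin{proof}
We must put $f=0$ where $F=0$, and define $f$ elsewhere by lifting the
paths $F(q,\cdot)$ through the covering $w\mapsto w^2$ of $\C^*$. The
homotopy lifting property gives continuity where $F\ne0$, and $|f|^2=|F|$
gives it where $F=0$.
\end{proof}

\begin{lemma}\label{le:move}
Let $k_s$, $0\le s\le1$, be a smooth path in $\C-\{0,1\}$ starting at $k$.
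There is a continuous family of homeomorphisms $h_s\colon W_k\to W_{k_s}$
starting at the identity. They induce $\Gamma$-equivariant maps on
homology.
\end{lemma}

\begin{proof}
Push the point $k$ along the path by an isotopy $\phi_s$ of the Riemann
sphere which starts at the identity and fixes $0,1,\infty$. Thus
$\phi_s(k)=k_s$. The formulas
\[
u_s=\phi_s(u),\qquad v_s=k_s/\phi_s(k/v)
\]
define an isotopy of $\C^2$, and
\[
u_s=1\Leftrightarrow u=1,\qquad v_s=1\Leftrightarrow v=1,\qquad
u_sv_s=k_s\Leftrightarrow uv=k .
\]
By Lemma \ref{le:root}, $a,b,c$ extend to square roots of $1-u_s$,
$1-v_s$, $u_sv_s-k_s$. These define $h_s$. Each root is multiplied by a
nonzero factor depending only on $u,v,s$, so $h_s$ is bijective. The map
$(q,s)\mapsto(h_s(q),s)$ is proper, because $p$ is, so it is a
homeomorphism onto its image. For $g\in\Gamma$, the maps $h_s^{-1}gh_s$
therefore form a homotopy starting at $g$. This gives equivariance.
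\end{proof}

\emph{It thus suffices to consider $k=0,1,-1$}, as we do until the end of
Section \ref{sec:action}. Let $D$ be the interval $[0,1]$ if $k=0$, and
the closed unit disk if $k=\pm1$.

\begin{lemma}\label{le:retract}
$W_k$ deformation retracts to $K=p^{-1}(D\times D)$.
\end{lemma}

\begin{proof}
We need a deformation retraction $(u_s,v_s)$ of $\C^2$ to $D\times D$
along which the functions \eqref{eq:three} satisfy the hypothesis of Lemma
\ref{le:root}. If $k=0$, move each of $u,v$ linearly to the nearest point
of $[0,1]$. A coordinate then either is constant or stays outside $[0,1]$
for $s<1$, as required.

If $k=\pm1$, take $(u_s,v_s)=(\lambda^su,\mu^sv)$, where
\[
\lambda=\frac{\max(1,|v|)}{\max(1,|u|,|uv|)},\qquad
\mu=\frac{\max(1,|u|)}{\max(1,|v|,|uv|)} .
\]
This fixes $D\times D$. Up to exchanging $u$ and $v$, every other point
has $|u|>1$, and then $|u_1|=1$ and $|v_1|=\min(1,|uv|)$. So each of the
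moduli $m=|u|,|v|,|uv|$ moves along a path $m^{1-s}m_1^s$, where
$m_1\le1$, and $m_1=1$ if $m\ge1$. Such a path either is constantly $1$ or
avoids $1$ for $s<1$. Since arguments do not change and $|k|=1$, the
hypothesis holds.
\end{proof}

The set $L=\{a\in\C:1-a^2\in D\}$ is star-shaped about $0$, because $D$ is
convex and contains $1$. On $L\times L$ the function $uv-k$ takes values
in $D-k$. This set lies in a closed half-plane with $0$ on its boundary,
so $uv-k$ has a continuous square root on $L\times L$. Hence $K$ is the
union of the two sets
\[
K^\pm=\{(a,b,\pm\sqrt{uv-k}\,):a,b\in L\},
\]
each a copy of the contractible space $L\times L$. They meet in
$G=K\cap\{c=0\}$. All these sets are subcomplexes of a cell structure on
$K$, lifted from one on $D\times D$ in which the zero sets of
\eqref{eq:three} are subcomplexes. So $K$ has the homotopy type of the
suspension of $G$, and Mayer--Vietoris gives isomorphisms
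\begin{equation}\label{eq:mv}
\partial\colon\widetilde H_n(W_k)=\widetilde H_n(K)
\stackrel{\cong}{\longrightarrow}\widetilde H_{n-1}(G).
\end{equation}

The space $G$ is one of the following graphs.
\begin{center}
\begin{tikzpicture}[scale=.8]
\draw[very thick] (-5.7,-.7) rectangle (-4.3,.7);
\foreach \n in {0,90,180,270}{
  \draw[rotate=\n] (0,0) .. controls (1.7,.4) and (.4,1.7) .. (0,0);
  \begin{scope}[xshift=5cm,rotate=\n]
    \draw[very thick] (1,0)--(0,1);
    \draw (1,0) .. controls (1.3,.8) and (.8,1.3) .. (0,1);
    \fill (1,0) circle (2pt);
  \end{scope}}
\fill (0,0) circle (2pt);
\node at (-5,-1.6) {$k=0$};
\node at (0,-1.6) {$k=1$};
\node at (5,-1.6) {$k=-1$};
\end{tikzpicture}
\end{center}
Indeed, if $k=0$ then $L=[-1,1]$, and $G$ is the square $C$ bounding
$L\times L$. If $k=\pm1$ then $G$ lies over the circle $|u|=1$,
$v=k\bar u$. It is the union of the four loops
\[
(a,b)=(\pm\sqrt{1-u},\ \pm\sqrt{1-v}\,),
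\]
where we use principal roots. Let $\ell$ be the loop with two plus signs.
The loops meet only over $u=1$ and $u=k$. For $k=1$ they form a bouquet.
For $k=-1$ there are four vertices $(0,\pm\sqrt2)$, $(\pm\sqrt2,0)$; the
edges over the upper semicircle form a square $C$, and each loop consists
of one side of $C$ and one further edge.

In each case $G$ is connected, and $H_1(G)$ has a basis consisting of $C$
(if $k\ne1$) and the four loops (if $k\ne0$). By \eqref{eq:mv}, the reduced
homology of $W_0$, $W_1$, $W_{-1}$ is $\Z$, $\Z^4$, $\Z^5$ respectively,
all in dimension $2$.

\section{Action of $\Gamma$}\label{sec:action}

Put $H=H_2(W_k)$, and define $e_0,e\in H$ by $\partial e_0=[C]$ and
$\partial e=[\ell]$. Statements about $e_0$ are to be omitted when $k=1$,
and those about $e$ when $k=0$. We twist the action by the determinant,
writing
\[
gh=\det(g)\,g_*h\qquad(g\in\Gamma,\ h\in H).
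\]
Let $\theta\in S_3$ be the transposition of $x$ and $y$.

\begin{lemma}\label{le:visible}
The class $e_0$ and the four classes $\sigma e$, $\sigma\in\Sigma$, form a
basis of $H$. In the twisted action, $\gamma$ acts trivially, $\Sigma$
fixes $e_0$, and $\theta$ fixes both $e_0$ and $e$.
\end{lemma}

\begin{proof}
Let $\iota_a,\iota_b,\iota_c$ change the sign of $a,b,c$ respectively.
Then $\gamma=\iota_c$, the group $\Sigma$ is generated by $\gamma\iota_a$
and $\gamma\iota_b$, and $\theta$ exchanges $a$ and $b$.

Since $\gamma$ exchanges $K^+$ and $K^-$ and fixes $G$ pointwise,
$\gamma_*=-1$. The maps $\iota_a,\iota_b,\theta$ preserve $K^+$ and $K^-$,
so they commute with $\partial$. Each of them acts on the square $C$ by a
reflection, and $\theta$ acts on $\ell$ by the reflection
$u\mapsto k\bar u$. Finally, $\langle\iota_a,\iota_b\rangle$ permutes the
four loops simply transitively. Since $\det\gamma=\det\theta=-1$, the
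lemma follows.
\end{proof}

The $3$-cycles of $S$ are not visible on the graph, but their action is
forced by integrality.

\begin{lemma}\label{le:forced}
In the twisted action, $S$ fixes $e_0$ and permutes the four classes
$\sigma e$.
\end{lemma}

\begin{proof}
For each of the four characters $\chi\colon\Sigma\to\{\pm1\}$ put
$f_\chi=\sum_\sigma\chi(\sigma)\,\sigma e$, so that $4e=\sum_\chi f_\chi$.
Since $\Sigma$ is normal in $S$, the group $S$ permutes the subgroups
\[
H_\chi=\{h\in H:\sigma h=\chi(\sigma)h\text{ for all }\sigma\in\Sigma\}.
\]
It preserves the one belonging to the trivial character $\mathbf 1$. This
subgroup is spanned by $e_0$ and $f_{\mathbf 1}$, so $\theta$ acts
trivially on it. The conjugates of a transposition generate $S\cong S_4$,
so all of $S$ fixes $e_0$ and $f_{\mathbf 1}$.

For $\chi\ne\mathbf 1$ we have $H_\chi=\Z f_\chi$. Hence $S$ permutes these
three $f_\chi$ up to sign, and for $g\in S$,
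\[
ge=\tfrac14\Bigl(f_{\mathbf 1}+\sum_{\chi\ne\mathbf 1}\pm f_\chi\Bigr).
\]
Regard the classes $\sigma e$ as an orthonormal basis of a Euclidean
$\R^4$. The $f_\chi$ are orthogonal of length $2$, so $ge$ has length $1$.
Its coordinates are integers with sum $1$. It is therefore one of the
$\sigma e$. So the $S$-orbit of $e$ is $\Sigma e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The groups were found in Section \ref{sec:homology}. Every transitive
action of $S_4$ on four points is isomorphic to the standard one. By Lemma
\ref{le:forced} we can therefore number the classes $\sigma e$ as
$e_1,\dots,e_4$ so that, for $g\in S$,
\[
g_*e_0=\det(g)\,e_0,\qquad g_*e_i=\det(g)\,e_{r(g)(i)} .
\]
These formulas also hold for $g=\gamma$, since $\gamma_*=-1$ and
$r(\gamma)=1$. Hence they hold on all of $\Gamma$. This identifies the
$\Gamma$-modules $H_2(W_0)$ and $H_2(W_1)$, and shows that $H_2(W_{-1})$
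is isomorphic to their direct sum. Lemma \ref{le:move} extends the last
conclusion to every generic fiber.

Finally, $\PGL(2,\Z)$ is generated by $S_3$ and $\gamma$, so its image in
$S_4\times C_2$ is $r(S_3)\times C_2$. A subgroup of order $6$ in $S_4$ is
the stabilizer of a point.
\end{proof}

\section{Intersection form}\label{sec:form}

We represent the basis by explicit spheres. Let $k$ range over the half
disk $0<|k|\le1$, $0\le\arg k\le\pi$, which fixes the meaning of powers of
$k$. Define
\begin{align*}
A_k&=\Bigl\{\Bigl(\sqrt{1-k^{1/2}\zeta},\ \sqrt{1-k^{1/2}\bar\zeta},\
   ik^{1/2}\xi\Bigr):\zeta\in\C,\ \xi\in\R,\ |\zeta|^2+\xi^2=1\Bigr\},\\
B_k&=p^{-1}\{(k^\alpha,k^\beta):\alpha,\beta\ge0,\ \alpha+\beta\le1\}
   \qquad(k\ne1).
\end{align*}
The functions \eqref{eq:three} vanish exactly on the three sides of the
triangle defining $B_k$, so $B_k$ is an octahedron made of eight copies of
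it. Both spheres lie in $W_k$ and vary continuously with $k$. For $k=-1$
each has one hemisphere in $K^+$ and one in $K^-$, and their equators are
$\ell$ and $C$. So they represent $\pm e$ and $\pm e_0$, and this persists
under the homeomorphisms of Lemma \ref{le:move} along paths in the half
disk.

\begin{proof}[Proof of Proposition \ref{prop:form}]
The homeomorphisms of Lemma \ref{le:move} preserve orientation by
continuity, so we may take $0<k<1$. Then $A_k$ and $B_k$ are components of
the fixed sets of the antiholomorphic involutions
\[
(a,b,c)\mapsto(\bar b,\bar a,-\bar c),\qquad
(a,b,c)\mapsto(\bar a,\bar b,\bar c)
\]
of the smooth surface $W_k$. They are thus totally real, and have
self-intersection $-\chi(S^2)=-2$. The four spheres $\sigma A_k$ are
disjoint, being separated by the signs of the real parts of $a$ and $b$.

The only point of $A_k\cap B_k$ is $a=b=(1-k^{1/2})^{1/2}$, $c=0$. There
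$a-b$ and $c$ are local coordinates on $W_k$, real on $B_k$ and imaginary
on $A_k$. So the intersection is transverse, and we may orient $e_0$ so
that $e_0\cdot e=1$. Applying $\Sigma$ gives $e_0\cdot e_i=1$ for
$i=1,\dots,4$.
\end{proof}

These spheres also display the splitting in Theorem \ref{th:main}. As
$k\to1$ along the real axis, $B_k$ shrinks to the origin, while the
$\sigma A_k$ become our basis of $H_2(V_{-2})$. As $k\to0$, the
$\sigma A_k$ shrink to the four nodes of $V_2$, while $B_k$ becomes the
sphere $K\subset V_2$. Thus the basis consists of the vanishing cycles
used in \cite{GN}.

\section{The four-holed sphere}\label{sec:four}

The action of $\PGL(2,\Z)_{(2)}$ on the fibers of $\kappa_{P,Q,R}$ is
generated by
\[
\tau\colon(x,y,z)\mapsto(x,y,xy-z+R)
\]
and the two analogous involutions which change $x$ and $y$. All three
correspond to matrices of determinant $-1$. The equality $\gamma_*=-1$
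extends to them by the classical transfer argument
\cite[Chapter III]{bredon}.

\begin{proof}[Proof of Proposition \ref{prop:four}]
The equation of a fiber $V$ is monic and quadratic in $z$, and $\tau$
exchanges its roots. Triangulate the $(x,y)$-plane $\C^2$ so that the
discriminant curve is a subcomplex, and lift the simplices to $V$. Sending
each simplex to the sum of its two lifts, which coincide over the
discriminant, is a chain map. Preceded by the projection $V\to\C^2$, it
gives $1+\tau$. Hence $1+\tau_*$ factors through
$\widetilde H_*(\C^2)=0$, and $\tau_*=-1$ on $\widetilde H_*(V)$. The
other two involutions are treated in the same way.
\end{proof}

\end{document}
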